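\documentclass{amsart}
\usepackage{mathtools, amssymb, amsthm, mathrsfs, enumerate, hyperref}

\numberwithin{equation}{section}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newenvironment{enumerate1}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathscr{A}}
\newcommand\rH{\operatorname{H}}
\newcommand\rS{\mathrm{S}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\gm{\mathbb{G}_{\mathrm{m}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
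\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}

\title{Simple abelian varieties and fields of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions $g$ in which every simple polarized abelian variety in characteristic $0$ is defined over its field of moduli. They are the odd integers that are not proper multiples of $\ell(\ell-1)/2$ for any odd prime $\ell$.

In arbitrary dimension we show that there is a field of definition whose degree over the field of moduli divides $g$. We also find exactly which prime powers can divide the degrees of all the fields of definition, both in general and for abelian varieties over $\overline{\QQ}$.
\end{abstract}

\maketitle

\section{Introduction}

All fields in this paper have characteristic $0$. An elliptic curve has a model over the field generated by its $j$-invariant. For a polarized abelian variety $(A,\lambda)$ of dimension $g$, the analogue of this field is the \emph{field of moduli} of Matsusaka and Shimura. Which polarized abelian varieties have a model over it? And when there is no such model, how large an extension is needed?

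The first question goes back to Shimura. After treating certain varieties with complex multiplication, he proved in \cite{shimura-rationality} that a generic polarized abelian variety of odd dimension is defined over its field of moduli, while a generic principally polarized abelian variety of even dimension is not. Products give counterexamples in every dimension $g\geq 2$, so it is natural to concentrate on simple abelian varieties.

Several cases have been studied since. Mestre \cite{mestre} computed the obstruction for Jacobians of general curves of genus $2$, and Rotger \cite{rotger} considered quaternionic multiplication. Fakhruddin, in the appendix to \cite{brv}, showed that the obstruction for the generic principally polarized abelian variety has index equal to the largest power of $2$ dividing $g$. Bresciani and Vistoli \cite[Corollary~6.25]{bv} extended Shimura's positive result to all $(A,\lambda)$ of odd dimension with automorphism group $\{\pm1\}$. The criterion of Bresciani, Vistoli and Yang \cite[Corollary~6.10]{bvy} applies, more generally, when $A$ is simple and $\Aut(A,\lambda)$ is cyclic of order prime to $g$.

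Here we make no assumption on the automorphisms, the endomorphisms or the polarization. By a \emph{proper multiple} of $d$ we mean an integer $td$ with $t\geq2$.

\begin{theorem}\label{intro}
The following conditions on a positive integer $g$ are equivalent.
\begin{enumerate1}
\item Every simple polarized abelian variety of dimension $g$ is defined over its field of moduli.
\item Every simple principally polarized abelian variety of dimension $g$ over $\overline{\QQ}$ is defined over its field of moduli.
\item The integer $g$ is odd, and is not a proper multiple of $\ell(\ell-1)/2$ for any odd prime $\ell$.
\end{enumerate1}
\end{theorem}

Thus Shimura's theorem extends to all simple abelian varieties of odd prime dimension, but not to those of dimension $9$. The odd $g<275$ for which it does not extend are exactly the proper multiples of $3$.

Theorem~\ref{intro} comes from more precise results on the second question. There is always a field of definition whose degree over the field of moduli divides $g$ (Theorem~\ref{degree}). The greatest common divisor of the degrees of the fields of definition is called the \emph{index}, and we compute the least common multiple of the indices in each dimension (Theorem~\ref{general}). For abelian varieties over $\overline{\QQ}$ the answer is different (Theorem~\ref{arithmetic}); it has an irregularity in dimensions $16,64,256,\dots$, caused by the failure of the local-global principle behind the special case of the Grunwald--Wang theorem.

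Here is a consequence for curves; see Theorem~\ref{curves} for the general statement.

\begin{corollary}
A smooth projective curve whose genus is an odd prime and whose Jacobian is simple is defined over its field of moduli.
\end{corollary}

\subsection*{Contents of the paper}
Section~\ref{setup} fixes the language. In Section~\ref{cyclic} we reduce to cyclic groups of automorphisms, and bound the obstruction by means of the Lie algebra. Section~\ref{numberfields} collects what we need from class field theory. Section~\ref{realization} shows how to produce simple abelian varieties with a prescribed obstruction. The main theorems are stated in Section~\ref{main} and proved in Section~\ref{proofs}, together with Theorem~\ref{intro}. Section~\ref{applications} treats curves.

\section{General setup, and the index}\label{setup}

Write $\Gamma_K=\Gal(\overline K/K)$. We use the description of finite gerbes by group extensions.

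\begin{definition}
A \emph{gerbe} over $K$ is a profinite group $E$ with a continuous surjection $E\to\Gamma_K$ with finite kernel.
\begin{enumeratea}
\item A \emph{subgerbe} is a closed subgroup of $E$ that surjects onto $\Gamma_K$.
\item If $K'/K$ is finite, $E_{K'}$ denotes the inverse image of $\Gamma_{K'}$. We call $K'$ a \emph{splitting field} if $E_{K'}\to\Gamma_{K'}$ has a continuous homomorphic section.
\item The \emph{index} $\ind E$ is the greatest common divisor of the degrees over $K$ of the splitting fields.
\item A \emph{representation} of $E$ is a finite-dimensional $\overline K$-vector space with a semilinear action of $E$ with open stabilizers.
\end{enumeratea}
\end{definition}

A splitting field of a subgerbe of $E$ is a splitting field of $E$. If $K'/K$ is finite, then
\begin{equation}\label{basechange}
\ind E\ \text{ divides }\ [K':K]\cdot\ind E_{K'}.
\end{equation}
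If the kernel $C$ is abelian, then $E$ has a class $\alpha\in\rH^2(K,C)$, and the splitting fields are the finite extensions over which $\alpha$ vanishes. By corestriction, the order of $\alpha$ divides $\ind E$.

Let $(A,\lambda)$ be a polarized abelian variety over an algebraically closed field. Its field of moduli $K$ is the residue field of the corresponding point of the coarse moduli space over $\QQ$. This is a finitely generated field, and we may regard $(A,\lambda)$ as defined over $\overline K$. The semilinear automorphisms of $(A,\lambda)$ over $K$ form the \emph{residual gerbe}
\[
1\longrightarrow\Aut(A,\lambda)\longrightarrow E_A\longrightarrow\Gamma_K\longrightarrow1,
\]
of which $\Lie A$ is a representation. By Galois descent, the splitting fields of $E_A$ are the finite extensions of $K$ over which $(A,\lambda)$ has a model. We set $\ind(A,\lambda)=\ind E_A$.

\begin{lemma}\label{lower}
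Let $k$ be any field containing $K$. If $q$ divides the degree over $k$ of every field of definition of $(A,\lambda)$ that is a finite extension of $k$, then $q$ divides $\ind(A,\lambda)$.
\end{lemma}

\begin{proof}
If $K'$ is a splitting field of $E_A$, then $k\otimes_KK'$ is a product of fields of definition, whose degrees over $k$ add up to $[K':K]$.
\end{proof}

\section{Cyclic subgerbes and eigenspaces}\label{cyclic}

Call a gerbe \emph{cyclic} if its kernel is cyclic.

\begin{proposition}\label{subgerbe}
Let $E$ be a gerbe with kernel $G$. If every abelian subgroup of $G$ is cyclic, then $E$ has a cyclic subgerbe.
\end{proposition}

\begin{proof}
Replacing $E$ by a subgerbe with kernel of least order, we may assume that $E$ has no proper subgerbe. By the Frattini argument, the normalizer in $E$ of a Sylow subgroup of $G$ is a subgerbe. Hence all the Sylow subgroups of $G$ are normal in $E$. Each is cyclic or generalized quaternion \cite[Theorem~5.4.10]{gorenstein}, so it is enough to show that the $2$-Sylow subgroup $Q$ is not generalized quaternion. Suppose that it is.

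If $|Q|\geq16$, then $Q$ has a unique cyclic subgroup of index $2$. The subgroup of order $4$ of the latter is normal in $E$ and is not central in $Q$. Its centralizer in $E$ has index $2$ and does not contain $G$, so it is a proper subgerbe.

If $|Q|=8$, then $\Aut Q\simeq\rS_4$, and the group of inner automorphisms has a complement $\rS_3$. The inverse image $E'$ of $\rS_3$ under $E\to\Aut Q$ satisfies $E'Q=E$ and does not contain $Q$. Again we have found a proper subgerbe.
\end{proof}

Let $E$ be a cyclic gerbe over $K$, with kernel $C$ of order $n$ and class $\alpha$. We attach the following notation to $E$. The group $\Gamma_K$ acts on $\widehat C=\Hom(C,\overline K^{*})$; let
\[
H\subseteq\Aut\widehat C=(\ZZ/n\ZZ)^*
\]
be its image, and let $L/K$ be the corresponding Galois extension. A faithful character $\chi$ identifies $C$ with $\mmu_n$ over $L$, and we set
\[
\beta=\chi_*(\alpha_L)\in\rH^2(L,\mmu_n)\subseteq\Br L.
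\]
A different choice of $\chi$ multiplies $\beta$ by an integer prime to $n$, so it does not change the index of $\beta$.

The next lemma uses the technique of grouping eigenspaces into orbits from \cite[Section~4 and Theorem~6.5]{bvy}, and is a quantitative form of their criterion in the case where all the characters are faithful.

\begin{lemma}\label{eigenspaces}
Let $V\neq0$ be a representation of a cyclic gerbe $E$ on which $C$ acts through faithful characters. Let $r$ be the greatest common divisor of the dimensions of the eigenspaces $V_\chi$.
\begin{enumerate1}
\item The index of $\beta$ divides $r$.
\item The gerbe $E$ has a splitting field whose degree divides $\dim V$.
\end{enumerate1}
\end{lemma}

\begin{proof}
An element of $E$ with image $h\in H$ carries $V_\chi$ onto $V_{h\chi}$. In particular $E_L$ preserves each $V_\chi$. Since $C$ acts on $V_\chi$ by scalars, the action of $E_L$ on $\End V_\chi$ factors through $\Gamma_L$. If $V_\chi\neq0$, the invariants form a central simple $L$-algebra of degree $\dim V_\chi$, whose class is $\chi_*(\alpha_L)$ up to sign. This proves (1).

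The group $H$ acts freely on the faithful characters, and $\dim V_\chi$ is constant on each orbit. Hence $|H|\,r$ divides $\dim V$. An extension of $L$ of degree $\ind\beta$ that splits $\beta$ is a splitting field of $E$, and its degree $|H|\ind\beta$ over $K$ divides $|H|\,r$.
\end{proof}

If $A$ is simple, then $\End^0A=\End A\otimes\QQ$ is a division algebra. An abelian subgroup of $\Aut(A,\lambda)$ generates a subfield, so it is cyclic, and Proposition~\ref{subgerbe} applies to $E_A$. We also need the following classical facts.

\begin{lemma}\label{hodge}
Let $A$ be simple of dimension $g$, and let $C\subseteq\Aut A$ be cyclic of order $n$. Then $C$ acts on $V=\Lie A$ through faithful characters. Suppose that $n>2$, and set $m=2g/\varphi(n)$.
\begin{enumerate1}
\item For every faithful $\chi$ we have $\dim V_\chi+\dim V_{\chi^{-1}}=m$.
\item If $m>1$, then $m$ is a proper multiple of the greatest common divisor of the integers $\dim V_\chi$.
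\end{enumerate1}
\end{lemma}

\begin{proof}
If $1\neq\gamma\in C$, then $\gamma-1$ is an isogeny, so it is invertible on $V$. For the rest we may work over $\CC$. The space $W=\rH_1(A,\QQ)$ has dimension $m$ over the field $F=\QQ(\zeta_n)$ generated by $C$, and $W\otimes\CC=V\oplus\overline V$. This gives (1).

If (2) fails, each $\dim V_\chi$ is $0$ or $m$. The complex structure on $W\otimes\RR$ is then multiplication by an element of $F\otimes\RR$. So every $F$-line in $W$ is a Hodge substructure, and $A$ is not simple.
\end{proof}

\section{Cyclic gerbes over number fields}\label{numberfields}

For the Galois cohomology of number fields we refer to \cite[Chapters~VIII and IX]{nsw}. By weak approximation and Krasner's lemma, a number field has an extension of degree $d$ whose completions at finitely many given places are prescribed \'etale algebras of degree $d$; we use this without comment.

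\begin{lemma}\label{splitting}
Let $E$ be a cyclic gerbe over a number field $K$, with kernel of order $\ell^a>2$, where $\ell$ is prime. Assume that $H$ is an $\ell$-group, and let $d$ be a power of $\ell$ with $d\beta=0$.
\begin{enumerate1}
\item There is a splitting field of degree dividing $\ell^a$.
\item If $-1\notin H$, there is a splitting field of degree $d$.
\item If $\ell^a=4$, $H=\{\pm1\}$ and $d=2$, there is a splitting field of degree $2$.
\end{enumerate1}
\end{lemma}

\begin{proof}
(1) Since $H$ is an $\ell$-group, the Galois module $C$ has a filtration with $a$ quotients isomorphic to $\mmu_\ell$. Over a number field, a Brauer class killed by $\ell$ is split by an extension of degree $\ell$. We conclude by induction on the length of the filtration.

(2) The group $H$ is cyclic, as it embeds in $(\ZZ/\ell^a\ZZ)^*/\{\pm1\}$. A generator $\sigma$ is represented by an integer $u>1$ such that $u^{|H|}-1$ has $\ell$-adic valuation exactly $a$. Indeed, if $H$ is trivial we take $u=1+\ell^a$. Otherwise any representative $u>1$ works. For the element $u^{|H|/\ell}$ has order $\ell$ modulo $\ell^a$, so it is congruent to $1+j\ell^{a-1}$ with $\ell\nmid j$ and $a\geq2$ when $\ell$ is odd, and to $\pm1+2^{a-1}$ with $a\geq3$ when $\ell=2$.

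Therefore the map $\ZZ[H]\to\widehat C$, $h\mapsto h\chi$, identifies $\widehat C$ with the $\ell$-primary part of $\ZZ[H]/(\sigma-u)=\ZZ/(u^{|H|}-1)\ZZ$. Dually, $C$ is the $\ell$-primary part of the kernel of an isogeny $R\to R$, where $R=\mathrm{R}_{L/K}\gm$. By Hilbert's Theorem 90, for every finite $K'/K$ the map
\[
\rH^2(K',C)\longrightarrow\rH^2(K',R)=\Br(L\otimes_KK')
\]
is injective. It sends $\alpha_{K'}$ to the pullback of $\beta$, so it is enough to choose $K'$ of degree $d$ such that $L\otimes_KK'$ splits $\beta$.

We impose a condition at each of the finitely many places $v$ of $K$ lying below a place $w$ of $L$ with $\beta_w\neq0$. If $v$ is real, then $d$ is even, and we ask that $K'\otimes K_v=\CC^{d/2}$. If $v$ is finite, we ask that $K'\otimes K_v$ be a field linearly disjoint from $L_w$ over $K_v$. Such a field exists: the cyclic $\ell$-extension $L_w/K_v$ has at most one subextension of degree $\ell$, and either the unramified extension of degree $d$ or a totally ramified one avoids it. With these conditions all the local invariants of $\beta$ vanish over $L\otimes_KK'$.

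(3) Here $C$ is the $4$-torsion of the norm one torus $T$ of $L/K$. For every field $M\supseteq K$, the group $\rH^1(M,T)$ is the relative Brauer group $\Br(L\otimes M/M)$, which is killed by $2$, and $\rH^2(M,T)$ is the kernel of the corestriction $\Br(L\otimes M)\to\Br M$. We obtain exact sequences
\[
0\longrightarrow\Br(L\otimes M/M)\longrightarrow\rH^2(M,C)\longrightarrow\rH^2(M,T)\subseteq\Br(L\otimes M),
\]
functorial in $M$. By the local-global principle for the Brauer group, $\alpha$ vanishes over a number field as soon as it vanishes over all its completions.

We claim that $\alpha_v$ is killed by every quadratic field extension of $K_v$. This is clear at real places. If $v$ is finite and splits in $L$, then $\alpha_v$ is a Brauer class killed by $2$. If $v$ is finite and does not split, corestriction is injective, so $\alpha_v$ lies in $\Br(L\otimes K_v/K_v)$, and is again a Brauer class killed by $2$. This proves the claim. Since $\alpha_v=0$ for almost all $v$, it remains to take a quadratic extension of $K$ in which none of the other places splits.
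\end{proof}

The hypothesis $-1\notin H$ in (2) cannot be dropped. Write $\Sha^i(k,M)$ for the group of everywhere locally trivial classes in $\rH^i(k,M)$. By Poitou--Tate duality \cite[(8.6.7)]{nsw}, for a finite Galois module $M$ the groups $\Sha^2(k,M)$ and $\Sha^1(k,\widehat M)$ are dual. By Chebotarev's theorem, the latter vanishes if $\Gamma_k$ acts on $\widehat M$ through a cyclic group. The cocycle in the next proof is the familiar one from the special case of the Grunwald--Wang theorem.

\begin{lemma}\label{wang}
Let $n\geq8$ be a power of $2$, let $w=1+n/2$, and let $k$ be a number field containing $\mmu_n$. There are a gerbe over $k$ with kernel $C=\ZZ/n\ZZ$ and a splitting field $k_1$ of degree $n$, with the following properties.
\begin{enumerate1}
\item The class of the gerbe has order $n$.
\item The image of $\Gamma_k$ in $\Aut C$ is $\{\pm1,\pm w\}$, and that of $\Gamma_{k_1}$ is contained in $\{1,w\}$.
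\end{enumerate1}
\end{lemma}

\begin{proof}
Choose primes $p_1\equiv1\pmod4$ and $p_2\equiv1\pmod{4p_1}$ unramified in $k$. Then $L=k(\sqrt{p_1},\sqrt{p_2})$ is a biquadratic extension of $k$, all of whose decomposition groups are cyclic. Identify its Galois group with $H=\{\pm1,\pm w\}$. This makes $C$ into a Galois module, and $\widehat C\simeq C$.

The homomorphism $H\to C$ sending both $w$ and $-1$ to $n/2$ is a cocycle. It is the coboundary of $1$ on $\langle w\rangle$, of $n/4$ on $\langle-1\rangle$, and of $0$ on $\langle-w\rangle$. It is not a coboundary on $H$: the equation $(w-1)x=n/2$ forces $x$ to be odd, while $-2x=n/2$ forces $x$ to be even. By inflation $\Sha^1(k,\widehat C)\neq0$, so there is a nonzero $s\in\Sha^2(k,C)$.

Let $C_2\subseteq C$ be the subgroup of order $2$. The action on the dual of $C/C_2$ is through $\{\pm1\}$, so $\Sha^2(k,C/C_2)=0$, and $s$ comes from $\rH^2(k,C_2)$. Multiplication by $n/2$ maps $C$ onto $C_2$, and $k$, being totally imaginary, has cohomological dimension $2$. Hence $s=(n/2)\alpha$ for some $\alpha\in\rH^2(k,C)$, necessarily of order $n$.

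Since $s_L\in\Sha^2(L,\mmu_n)=0$, the class $\alpha_L$ is killed by $n/2$. Apply Lemma~\ref{splitting}(2) over the quadratic extension $L^{\langle w\rangle}$ of $k$, with $d=n/2$, to obtain $k_1$.
\end{proof}

\section{Deforming to simple abelian varieties}\label{realization}

Our examples are deformations of abelian varieties with many automorphisms. The idea of bounding an index from below by means of a finite group acting on a product of abelian varieties is due to Fakhruddin \cite[Appendix]{brv}, who used powers of an elliptic curve. To keep the deformations simple without enlarging the transcendence degree, we use a specialization argument of Serre \cite[\S10.6]{serre} and Noot \cite{noot}.

\begin{lemma}\label{specialization}
Let $k$ be a finitely generated field, $U$ a dense open subset of an affine space over $k$ with generic point $\eta$, and $B\to U$ an abelian scheme. There exists $u\in U(k)$ such that the specialization $\End^0B_{\overline\eta}\to\End^0B_{\overline u}$ is bijective.
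\end{lemma}

\begin{proof}
Fix a prime $p$, and let $\Pi$ be the image of $\pi_1(U)$ in the automorphism group of the rational $p$-adic Tate module. It is a compact $p$-adic Lie group, so its Frattini subgroup is open. By Hilbert's irreducibility theorem there is $u\in U(k)$ such that the corresponding map $\Gamma_k\to\Pi$ is surjective modulo the Frattini subgroup, hence surjective. By Faltings' theorem over finitely generated fields \cite[Chapter~VI]{faltings}, each of the two algebras, tensored with $\QQ_p$, consists of the endomorphisms of the Tate module that commute with some open subgroup of $\Pi$.
\end{proof}

\begin{proposition}\label{realize}
Let $k$ be a finitely generated field containing $\mmu_3$, and let $(A_0,\lambda_0)$ be a principally polarized abelian variety of dimension $g$ over $k$ with a symplectic level $3$ structure. Let $E$ be a cyclic gerbe over $k$ with kernel $C$ of even order $n$, and let
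\[
\rho\colon E\longrightarrow\Aut_{\overline k}(A_0,\lambda_0)
\]
be a continuous homomorphism. Assume the following two conditions.
\begin{enumerate1}
\item The characters of $C$ that occur in $\Lie A_{0,\overline k}$ are exactly the faithful ones.
\item Either $n=2$, or $2g/\varphi(n)\geq3$.
\end{enumerate1}
Then, for every prime power $q$ dividing $\ind E$, there is a simple principally polarized abelian variety of dimension $g$ over $\overline k$ whose index is divisible by $q$.
\end{proposition}

\begin{proof}
Let $q$ be a power of the prime $\ell$. Let $\cA$ be the fine moduli scheme over $k$ of principally polarized abelian varieties of dimension $g$ with symplectic level $3$ structure. It is smooth and quasi-projective. The group $\Delta=\mathrm{Sp}_{2g}(\ZZ/3\ZZ)$ acts on it over $k$, and the stabilizer of a geometric point $x$ is $\Aut(A_x,\lambda_x)$. Thus we may regard $\rho$ as a homomorphism to $\Delta$, whose image fixes the point $x_0\in\cA(k)$ given by $A_0$.

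The fixed locus of $\rho(C)$ is smooth. Let $X$ be its connected component through $x_0$; it is geometrically irreducible, and stable under $\rho(E)$.

\smallskip
\emph{Step 1: the geometric generic fibre of the universal family over $X$ has endomorphism algebra $F=\QQ(\zeta_n)$.}
Embed $\overline k$ in $\CC$. By (1), the action of $C$ makes $W=\rH_1(A_0(\CC),\QQ)$ into an $F$-vector space, of dimension $m=2g/\varphi(n)$. So the generic endomorphism algebra contains $F$.

Let $\mathcal U$ be the centralizer of $C$ in $\mathrm{Sp}(W\otimes\RR)$, and $J\in\mathcal U$ the complex structure of $A_0$. If $n=2$, then $\mathcal U=\mathrm{Sp}_{2g}(\RR)$. If $n>2$, then $\mathcal U$ is a product of groups $\mathrm U(r,s)$, one for each pair $\{\chi,\chi^{-1}\}$ of faithful characters, where $r$ and $s$ are their multiplicities in $\Lie A_{0,\CC}$. Here $r+s=m\geq3$, and $r,s>0$ by (1).

The conjugates of $J$ under $\mathcal U$ form a hermitian symmetric domain of positive dimension, which maps to $X(\CC)$ with discrete fibres. In particular $\dim X>0$. An endomorphism of the geometric generic fibre extends over a finite \'etale cover of $X_\CC$, to which this simply connected domain lifts. So the generic endomorphism algebra embeds in the algebra of endomorphisms of $W$ that commute with every conjugate of $J$.

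The subgroup generated by these conjugates is normal in $\mathcal U$. It contains each of the simple factors $\mathrm{SU}(r,s)$, or $\mathrm{Sp}_{2g}(\RR)$ if $n=2$, because the commutators of $J$ with the elements of such a factor form a connected set that is not a point. The commutant of the product of the simple factors is $F\otimes\RR$; for $n>2$ this uses the fact that the standard representation of $\mathrm{SL}_m$ is not self-dual when $m\geq3$. This completes Step~1.

\smallskip
\emph{Step 2: twisting.}
The group $E/C=\Gamma_k$ acts on $X$ by $k$-automorphisms, through a finite quotient. Let $Y$ be the corresponding twisted form of $X$. Thus $Y(\overline k)=X(\overline k)$, and $\sigma\in\Gamma_k$ acts on $Y(\overline k)$ by
\[
x\longmapsto\rho(e)\sigma(x),\qquad\text{where $e\in E$ lifts $\sigma$.}
\]
The point $x_0$ is a smooth rational point of $Y$.

Set $d=\dim Y$. Let $D$ be twice a very ample divisor on a projective compactification of $Y$, and let $Z$ be the exceptional divisor of the blowup at $x_0$. The divisors $D$ and $D-Z$ are base point free on the blowup, of positive degrees $D^d$ and $D^d-1$. One of these degrees is prime to $\ell$. Taking $d+1$ general sections, we get dense open subsets $Y'\subseteq Y$ and $U\subseteq\mathbb A^d_k$, and a finite \'etale map $f\colon Y'\to U$ of degree prime to $\ell$.

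\smallskip
\emph{Step 3: specializing.}
Choose a finite extension $k_1/k$ that trivializes the twist. Then $Y'_{k_1}\subseteq X_{k_1}$ carries the universal abelian scheme; let $B\to U$ be its Weil restriction along the finite \'etale map $Y'_{k_1}\to U$. A geometric fibre of $B$ is the product of the fibres of the universal family at the points lying above it, and specialization respects this product decomposition. By Lemma~\ref{specialization} and Step~1, there is $u\in U(k)$ such that $\End^0A_x=F$ for every $x\in Y(\overline k)$ lying over $u$.

As $\deg f$ is prime to $\ell$, one of these points $x$ belongs to $Y(k')$, for an extension $k'/k$ of degree prime to $\ell$. The variety $A_x$ is simple, because $F$ is a field. Since $n$ is even, $F$ contains exactly $n$ roots of unity, so $\Aut(A_x,\lambda_x)=\rho(C)$.

The group of semilinear automorphisms of $(A_x,\lambda_x)$ over $k'$ is
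\[
\{(\delta,\sigma)\in\Delta\times\Gamma_{k'}\mid\delta\sigma(x)=x\}.
\]
Since $x\in Y(k')$, the group $E_{k'}$ maps to it, compatibly with the projections to $\Gamma_{k'}$. This map is bijective on the kernels, hence is an isomorphism. So $k'$ contains the field of moduli of $(A_x,\lambda_x)$, and the fields of definition that are finite over $k'$ are the splitting fields of $E_{k'}$. By \eqref{basechange} their degrees over $k'$ are divisible by $q$, and we conclude by Lemma~\ref{lower}.
\end{proof}

\section{The main theorems}\label{main}

\begin{theorem}\label{degree}
A simple polarized abelian variety of dimension $g$ has a field of definition whose degree over the field of moduli divides $g$.
\end{theorem}

In particular the index divides $g$. The next two results say which prime powers actually contribute to it.

\begin{theorem}\label{general}
Let $q>1$ be a power of a prime $\ell$. There exists a simple polarized abelian variety of dimension $g$ with index divisible by $q$ if and only if either
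\begin{enumeratea}
\item $\ell=2$ and $g$ is a multiple of $q$, or
\item $\ell$ is odd and $g$ is a proper multiple of $q(\ell-1)/2$.
\end{enumeratea}
The polarization can then be taken to be principal.
\end{theorem}

The existence statement in case (a) is Fakhruddin's \cite[Appendix]{brv}.

\begin{theorem}\label{arithmetic}
Let $q>1$ be a prime power. There exists a simple polarized abelian variety of dimension $g$ over $\overline\QQ$ with index divisible by $q$ if and only if one of the following holds.
\begin{enumeratea}
\item $q=2$, and $g$ is even.
\item $q$ is odd or $q=4$, and $g$ is a proper multiple of $q\varphi(q)/2$.
\item $q\geq8$ is even, and $g$ is a multiple of $q\varphi(q)/2=q^2/4$.
\end{enumeratea}
The polarization can then be taken to be principal.
\end{theorem}

\begin{example}
The two theorems give the following values for the least common multiple of the indices of the simple polarized abelian varieties of dimension $g$.
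\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
g&2&3&4&6&8&9&10&12&16&20&27\\ \hline
\text{over }\CC&2&1&4&6&8&3&2&12&16&20&9\\
\text{over }\overline\QQ&2&1&2&6&4&3&2&12&8&20&3
\end{array}
\]
\end{example}

\section{The proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{degree}]
By Proposition~\ref{subgerbe}, the residual gerbe has a cyclic subgerbe. By Lemma~\ref{hodge}, its kernel acts on $\Lie A$ through faithful characters. Now apply Lemma~\ref{eigenspaces}(2).
\end{proof}

\subsection*{The conditions are necessary}
The index of a gerbe divides that of any subgerbe. So the ``only if'' parts of Theorems~\ref{general} and~\ref{arithmetic} follow from Proposition~\ref{subgerbe} and the next statement.

\begin{proposition}\label{necessary}
Let $(A,\lambda)$ be simple of dimension $g$, with field of moduli $K$. Let $E'$ be a cyclic subgerbe of $E_A$, and let $q>1$ be a power of a prime $\ell$ that divides $\ind E'$. Then $g$ and $q$ satisfy one of the conditions of Theorem~\ref{general}. If $K$ is a number field, they satisfy one of the conditions of Theorem~\ref{arithmetic}.
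\end{proposition}

\begin{proof}
Let $C$ be the $\ell$-primary part of the kernel of $E'$. On an $\ell$-Sylow subgroup of $\Gamma_K$ the class of $E'/C$ vanishes, and the action on $\widehat C$ is through an $\ell$-group. By continuity, the same is true on $\Gamma_{K_1}$ for some finite extension $K_1/K$ of degree prime to $\ell$. The inverse image of a section of $E'_{K_1}/C$ is a subgerbe $E$ of $E'_{K_1}$ with kernel $C$. From now on $H$ and $\beta$ refer to $E$. Then $H$ is an $\ell$-group, and $q$ divides $\ind E$ by \eqref{basechange}. In particular $|C|=\ell^a>1$. Set $V=\Lie A$.

By Lemma~\ref{eigenspaces}(2), $q$ divides $g$. This is condition (a) of Theorem~\ref{general} if $\ell=2$. Suppose that $\ell$ is odd, and let $C_\ell\subseteq C$ be the subgroup of order $\ell$. The $\ell$-group $H$ acts trivially on the characters $\psi$ of $C_\ell$, so each eigenspace $V_\psi$ is a representation of $E$. By Lemma~\ref{eigenspaces}(2) again, $q$ divides every $\dim V_\psi$. Lemma~\ref{hodge}, applied to $C_\ell$, shows that $2g/(\ell-1)$ is a proper multiple of $q$. This is condition (b).

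Now let $K$ be a number field. If $q=2$ we already know that $g$ is even, so assume that $q>2$. By Lemma~\ref{splitting}(1), $q$ divides $\ell^a$. Write
\[
2g=\varphi(\ell^a)\,m,
\]
and let $r$ be the greatest common divisor of the dimensions of the eigenspaces of $C$ in $V$. By Lemma~\ref{eigenspaces}(1), $\beta$ is killed by the largest power of $\ell$ dividing $r$.

Suppose that $-1\notin H$; this is automatic when $\ell$ is odd. Then $q$ divides $r$ by Lemma~\ref{splitting}(2). By Lemma~\ref{hodge}, $m$ is a proper multiple of $q$, so $g$ is a proper multiple of $q\varphi(q)/2$.

Suppose that $-1\in H$, so that $\ell=2$. Then $\dim V_\chi=\dim V_{\chi^{-1}}=m/2$ for all faithful $\chi$, whence $m=2r$. The elements of $H$ congruent to $1$ modulo $4$ form a subgroup of index $2$ not containing $-1$. Applying Lemma~\ref{splitting}(2) over the corresponding quadratic extension, we see that $q$ divides $2r=m$. So $g$ is a multiple of $q\varphi(q)/2$.

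It remains to exclude $q=g=4$ in this last case. Here necessarily $\ell^a=m=4$, so that $r=2$ and $H=\{\pm1\}$. But then Lemma~\ref{splitting}(3) gives a splitting field of degree $2$, a contradiction.
\end{proof}

\subsection*{The conditions are sufficient}
For each even $n$, fix a principally polarized abelian variety $B$ over $\overline\QQ$ with an action of $\mmu_n$, as follows. If $n=2$, let $B$ be an elliptic curve, with the action of $\pm1$. Suppose that $n>2$, and let $P$ be the minimal polynomial of $\zeta_n+\zeta_n^{-1}$. The different of $\ZZ[\zeta_n]$ is generated by the purely imaginary element $\xi=(\zeta_n-\zeta_n^{-1})P'(\zeta_n+\zeta_n^{-1})$. The form $\operatorname{Tr}(\xi^{-1}x\overline y)$ on $\ZZ[\zeta_n]$ is alternating, unimodular and $\mmu_n$-invariant, and it is a Riemann form for a suitable CM type $\Phi$. We take $B=\CC^\Phi/\ZZ[\zeta_n]$, which is defined over $\overline\QQ$ because it has complex multiplication. It has dimension $\varphi(n)/2$, and $\Lie B$ contains one character from each pair $\{\chi,\chi^{-1}\}$ of faithful characters.

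Let $k_B$ be a number field containing $\mmu_{3n}$ over which $B$, its polarization and a level $3$ structure are defined. We write $\mmu_n\wr\rS_q$ for the group of monomial $q\times q$ matrices with nonzero entries in $\mmu_n$.

\begin{lemma}\label{brauer}
Let $k$ be a finitely generated extension of $k_B$, with a Brauer class killed by $n$ whose index is a prime power $q>1$. Suppose that either $n=2$ and $g$ is a multiple of $q$, or $n>2$ and $g$ is a proper multiple of $q\varphi(n)/2$. Then there is a simple principally polarized abelian variety of dimension $g$ over $\overline k$ with index divisible by $q$.
\end{lemma}

\begin{proof}
The Brauer class defines a gerbe $E$ of index $q$ with central kernel $\mmu_n$, and $E$ has a splitting field of degree $q$. The image $S$ of a section over this field gives a subgroup $\mmu_n\times S$ of index $q$ in $E$. Inducing the projection $\mmu_n\times S\to\mmu_n$, we obtain a homomorphism $E\to\mmu_n\wr\rS_q$ that embeds $\mmu_n$ as the scalars.

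Write $g=tq\dim B$, and let $A_0=(B^q)^t$ with the product polarization. Let $\mmu_n\wr\rS_q$ act on the first copy of $B^q$ in the natural way, and on the others after inverting all the nonzero entries of the matrices. If $n>2$, then $t\geq2$, so all faithful characters occur in $\Lie A_0$, and $2g/\varphi(n)=tq\geq3$. In both cases Proposition~\ref{realize} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{general}]
Write $q=\ell^c$. Take $n=\operatorname{lcm}(2,\ell)$, and let $k$ be the rational function field $k_B(x_1,y_1,\dots,x_c,y_c)$. The tensor product of the symbol algebras $(x_i,y_i)$ of degree $\ell$ is a division algebra of degree $q$ and exponent $\ell$. Apply Lemma~\ref{brauer}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{arithmetic}]
Take $n=\operatorname{lcm}(2,q)$ and $k=k_B$. A number field has Brauer classes of order and index $q$. So Lemma~\ref{brauer} covers all cases, except the one in which $q\geq8$ is even and $g=q^2/4$.

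In this case $n=q$. Let $B'$ be the elliptic curve $y^2=x^3-x$, with its action of $\ZZ[i]$, and let $k$ be a number field containing $\mmu_{3n}$ over which the $3$-torsion of $B'$ is rational. Let $E$ and $k_1$ be given by Lemma~\ref{wang}. The class of $E$ has order $n$, so $n$ divides $\ind E$. The image $S$ of a section over $k_1$ gives a subgroup $C\rtimes S$ of index $n$ in $E$.

Let $C\rtimes S$ act on $\ZZ[\zeta_n]$ as follows: a generator of $C$ acts by multiplication by $\zeta_n$, and an element of $S$ acting on $C$ by $h\in\{1,w\}$ acts by the ring automorphism $\zeta_n\mapsto\zeta_n^h$. Since $w\equiv1\pmod4$, this action is $\ZZ[i]$-linear. In the basis $1,\zeta_n,\dots,\zeta_n^{n/4-1}$ it is given by matrices in $\mmu_4\wr\rS_{n/4}$. Inducing to $E$, we get a representation of rank $n\cdot n/4=g$, and thus a homomorphism
\[
\rho\colon E\longrightarrow\mmu_4\wr\rS_g\subseteq\Aut(A_0,\lambda_0),
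\]
where $A_0=(B')^g$ has the product polarization.

The eigenvalues of the generator of $C$ on $\ZZ[\zeta_n]\otimes_{\ZZ[i]}\overline k$ are the $\zeta_n^j$ with $j\equiv1\pmod4$. Since $E$ contains an element inverting $C$, its eigenvalues on $\Lie A_{0,\overline k}$ are exactly the primitive $n$-th roots of unity. Finally $2g/\varphi(n)=n\geq3$, and Proposition~\ref{realize} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
Clearly (1) implies (2). If (3) fails, Theorem~\ref{arithmetic}, with $q$ equal to $2$ or to an odd prime, gives a simple principally polarized abelian variety over $\overline\QQ$ with index greater than $1$. So (2) implies (3).

Assume (3). Then no prime $q$ satisfies the conditions of Theorem~\ref{general}. Let $(A,\lambda)$ be simple of dimension $g$, and let $E'$ be a cyclic subgerbe of $E_A$. By Proposition~\ref{necessary} we have $\ind E'=1$. Since the kernel of $E'$ is abelian, its class vanishes. Hence $E'$, and therefore $E_A$, splits over the field of moduli.
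\end{proof}

\section{An application to curves}\label{applications}

\begin{theorem}\label{curves}
Let $X$ be a smooth projective curve of genus $g\geq2$ over an algebraically closed field, whose Jacobian is simple. Then $X$ has a field of definition whose degree over the field of moduli divides $g$. If $g$ satisfies condition {\upshape(3)} of Theorem~\ref{intro}, then $X$ is defined over its field of moduli.
\end{theorem}

\begin{proof}
By Torelli's theorem, $X$ and its principally polarized Jacobian have the same field of moduli. By Serre's precise form of that theorem \cite[Appendix]{lauter}, a model of the polarized Jacobian over a field $k$ is, up to a quadratic twist, the Jacobian of a model of $X$ over $k$. So they also have the same fields of definition, and we conclude by Theorems~\ref{degree} and~\ref{intro}.
\end{proof}

\begin{thebibliography}{BVY26}

\bibitem[BV24]{bv}
G.~Bresciani and A.~Vistoli, \emph{Fields of moduli and the arithmetic of tame quotient singularities}, Compos. Math. \textbf{160} (2024), 982--1003.

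\bibitem[BVY26]{bvy}
G.~Bresciani, A.~Vistoli and T.~Yang, \emph{Neutral representations of finite diagonalizable group schemes and fields of moduli}, arXiv:2603.21702.

\bibitem[BRV11]{brv}
P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension of moduli of curves and other algebraic stacks}, with an appendix by N.~Fakhruddin, J. Eur. Math. Soc. \textbf{13} (2011), 1079--1112.

\bibitem[FW92]{faltings}
G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, third ed., Aspects of Mathematics E6, Vieweg, 1992.

\bibitem[Gor80]{gorenstein}
D.~Gorenstein, \emph{Finite groups}, second ed., Chelsea, 1980.

\bibitem[Lau01]{lauter}
K.~Lauter, \emph{Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields}, with an appendix by J.-P.~Serre, J. Algebraic Geom. \textbf{10} (2001), 19--36.

\bibitem[Mes91]{mestre}
J.-F.~Mestre, \emph{Construction de courbes de genre $2$ \`a partir de leurs modules}, Effective methods in algebraic geometry, Progr. Math., vol.~94, Birkh\"auser, 1991, pp.~313--334.

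\bibitem[NSW08]{nsw}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second ed., Springer, 2008.

\bibitem[Noo95]{noot}
R.~Noot, \emph{Abelian varieties---Galois representation and properties of ordinary reduction}, Compositio Math. \textbf{97} (1995), 161--171.

\bibitem[Rot04]{rotger}
V.~Rotger, \emph{The field of moduli of quaternionic multiplication on abelian varieties}, arXiv:math/0409354.

\bibitem[Ser97]{serre}
J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, third ed., Vieweg, 1997.

\bibitem[Shi72]{shimura-rationality}
G.~Shimura, \emph{On the field of rationality for an abelian variety}, Nagoya Math. J. \textbf{45} (1972), 167--178.

\end{thebibliography}

\end{document}
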